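\documentclass[11pt]{article} \textwidth 6.5in\textheight 51pc
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\lea}{<^+}
\newcommand{\gea}{>^+}
\newcommand{\eqa}{=^+}
\newcommand{\lem}{\stackrel{\ast}{<}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Hu}{\overline{\mathbf{H}}}
\newcommand{\Hg}{\mathbf{Hg}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ii}{\mathrm{i}}
\newcommand\bra[1]{{\langle #1|}}
\newcommand\ket[1]{{| #1 \rangle}}
\newcommand\braket[2]{{\langle #1 | #2 \rangle}}

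\begin{document}

\title{\textbf{A Quantum Addition Theorem with Application to Algorithmic Information Inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper defines the algorithmic entropy of one quantum register given another, and proves the Kolmogorov--Levin addition theorem for it, for all states. The error is logarithmic and, unlike the classical error, cannot be removed by advice. We also show that G\'acs's algorithmic entropy satisfies the same linear inequalities as von Neumann entropy, up to an additive constant, and that algorithmic mutual information is conserved under quantum channels.
\end{abstract}

\section{Introduction}

The addition theorem of Kolmogorov and Levin [\citealt{ZvonkinLe70}] says that describing a pair of strings costs as much as describing one of them and then the other given the first,
\begin{align*}
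\K(x,y)\;\lea\;\K(y)+\K(x|y)\;\lea\;\K(x,y)+O(\log \K(y)).
\end{align*}
Symmetry of information rests on it, and so does much of algorithmic information theory. In [\citealt{Gacs01}], complexity was extended to quantum states by means of a universal semi-density matrix $\bmu$. The algorithmic entropy of a register $A$ in the state $\rho$ is $\Hu(A)=-\Tr\rho_A\log\bmu_A$. G\'acs remarked that a general definition of conditional complexity was missing. Conditioning on a classical description of a state does not give an addition theorem, because two copies of a state can be much more complex than one [\citealt{Gacs01,Epstein18}].

In this paper the condition is the quantum register itself. We take the Choi matrix $\bmu_{A|B}$ of a universal lower computable quantum operation from $B$ to $A$ and put $\Hu(A|B)=-\Tr\rho\log\bmu_{A|B}$. This is $\K(x|y)$ on basis states, and it can be negative on entangled states. The main theorem is that for every state of $AB$, pure or mixed, computable or not,
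\begin{align*}
\Hu(AB)\;\lea\;\Hu(B)+\Hu(A|B)\;\lea\;\Hu(AB)+5\log(2+\Hu(B)).
\end{align*}
The constants do not depend on the number of qubits. It follows that information is symmetric, and that $\Hu(A|B)$ is, to this precision, the least convex upper semi-computable bound on the conditional von Neumann entropy. For strings, the logarithmic term disappears when $\K(y)$ is added to the condition. We show that for quantum states no advice can remove it.

The paper then determines the linear laws of $\Hu$. An inequality with computable coefficients holds for $\Hu$, up to an additive constant, exactly when it holds for von Neumann entropy. In particular, strong subadditivity holds for every individual state,
\begin{align*}
\Hu(ABC)+\Hu(B)\;\lea\;\Hu(AB)+\Hu(BC).
\end{align*}

Finally, we extend Levin's law of information conservation. If $\I(A:B)=\Hu(A)+\Hu(B)-\Hu(AB)$ and a quantum channel $\E$ turns $A$ into $C$, then
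\begin{align*}
\I(C:B)\;\lea\;\I(A:B)+\K(\E).
\end{align*}
All of these results concern entropies defined by universal matrices. We make no claim about the lengths of programs for quantum Turing machines.

\section{Related Work}

The exact addition theorem $\K(x,y)\eqa\K(y)+\K(x|y,\K(y))$ appears in [\citealt{Gacs74,Chaitin75}], and conservation of information in [\citealt{Levin74}]. That Shannon entropy and Kolmogorov complexity obey the same linear inequalities, to logarithmic precision, was shown in [\citealt{HammerRoShVe00}]. The matrix $\bmu$, the entropy $\Hu$, and its subadditivity are from [\citealt{Gacs01}]. The relations of $\bmu$ to other quantum complexities are studied in [\citealt{Epstein15}], and it is applied to cryptography in [\citealt{CavalarEtAl25}].

The closest earlier work is [\citealt{Epstein18}]. It proves one half of an addition theorem for product states, with a classical description of one factor as the condition. It also proves conservation laws for a different notion of information, defined for two separately given states (see also [\citealt{Epstein24}]). A chain rule for a complexity based on classical descriptions is given in [\citealt{LemusEtAl23}]. In [\citealt{RogersVeNa08}] it is shown that inequalities for an average-length quantum complexity pass to von Neumann entropy, which corresponds to the easy direction of Theorem~\ref{thr:ineq}. We know of no earlier addition theorem with a quantum condition, and of no earlier proof of strong subadditivity for $\Hu$.

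Several ingredients have precedents. The universal semi-POVM of [\citealt{Tadaki06}] is the analogue of $\bmu_{A|B}$ for classical $A$. The constraint $\Tr_AW\preceq I$ is familiar from the conditional min-entropy [\citealt{KonigReSc09}], and conditional entropy operators from [\citealt{CerfAd97}]. Lemma~\ref{lem:mix} can be read as an online form of the redundancy--capacity theorem [\citealt{DavissonLe80}]. The integral in Lemma~\ref{lem:resolvent} is a weighted form of the one in the triple matrix inequality of [\citealt{Lieb73}]. Its proof uses dyadic chaining in the manner of Rademacher and Menshov, and the dyadic intervals play the role of the border decomposition of $\bmu$ in [\citealt{Epstein15}]. Lemma~\ref{lem:interp} is a variant of the interpolation argument of [\citealt{SutterBeTo17}].

\section{Conventions}

The symbol $\log$ denotes the binary logarithm. A \emph{register} is a finite collection of qubits, and $d_A$ is the dimension of the register $A$. Each statement involves a fixed number of registers. The list $\n$ of their sizes is given to all algorithms and is left out of the notation. Thus the prefix complexity $\K(x)$ and the universal semimeasure $\m(x)$ stand for $\K(x|\n)$ and $\m(x|\n)$. For registers of $n$ qubits each, this is the usual conditioning on $n$.

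\subsection{Matrices}

We write $V\preceq W$ if $W-V$ is nonnegative definite. For numbers or Hermitian matrices, $V\lea W$ means $V\preceq W+O(1)$, and $V\lem W$ means $V\preceq O(1)\,W$. The relation $\eqa$ means both $\lea$ and $\gea$. The constants never depend on $\n$ or on a state. A scalar is identified with that multiple of the identity $I$, and a matrix $R$ on $B$ with $I_A\otimes R$. The norm $\|\cdot\|$ is the operator norm.

A \emph{state} is a density matrix $\rho$, and $\rho_B$ is its marginal on $B$. The von Neumann entropy is $S(\rho)=-\Tr\rho\log\rho$, and $S(A|B)_\rho=S(\rho_{AB})-S(\rho_B)$. A matrix is \emph{elementary} if the real and imaginary parts of its entries are rational. It is \emph{computable} if an algorithm approximates it to any requested precision. Elementary states are dense in the set of states.

We use the operator monotonicity of $\log$, the concavity of $V\mapsto-\Tr V\log V$, and the Golden--Thompson inequality $\Tr e^{V+W}\le\Tr e^Ve^W$ for Hermitian $V$ and $W$; see [\citealt{Bhatia97}]. For $D\succeq0$, matrices $M_i$, and weights $\lambda_i>0$, we have
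\begin{align}
\label{eq:cs}
\Big(\sum_iM_i\Big)D\Big(\sum_iM_i\Big)^*\preceq\Big(\sum_i\lambda_i\Big)\sum_i\lambda_i^{-1}M_iDM_i^*.
\end{align}
This is the Cauchy--Schwarz inequality for the vectors $D^{1/2}M_i^*\ket v$, and it also holds for integrals.

\subsection{The Conditional Universal Matrix}

An \emph{$(A|B)$ semi-density matrix} is a matrix $W\succeq0$ on $AB$ with $\Tr_AW\preceq I_B$. This is the quantum form of the condition $\sum_xW(x|y)\le1$. By the formula $\nu\mapsto\Tr_B\big(W(I_A\otimes\nu^T)\big)$, such matrices correspond exactly to the completely positive, trace non-increasing maps from $B$ to $A$. When $B$ is empty they are the ordinary semi-density matrices.

We say a program $p$ \emph{enumerates} $W$ if it lists algorithms for finitely or infinitely many computable matrices $W_i\succeq0$ whose sum is $W$. Allowing computable summands avoids a difficulty with rational approximations from below that is discussed in [\citealt{Takisaka14}].

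\begin{proposition}
\label{prp:univ}
There is a positive definite $(A|B)$ semi-density matrix $\bmu_{A|B}$ with the following properties.
\begin{enumerate}
\item It is the sum of a computable infinite sequence of nonzero elementary nonnegative matrices.
\item If $p$ enumerates an $(A|B)$ semi-density matrix $W$, then $\m(p)W\lem\bmu_{A|B}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Run an arbitrary program $p$. For $i=1,2,\dots$, use the $i$th algorithm it lists to compute an elementary Hermitian matrix $W_i'$ that satisfies $W_i\preceq W_i'\preceq W_i+2^{-i}/d_A$ if the algorithm is correct. Keep $W_i'/2$ if it is nonnegative and the sum of the kept matrices remains an $(A|B)$ semi-density matrix. Both conditions are decidable. Let $V_p$ be the sum of all kept matrices, and let $\bmu_{A|B}=\sum_p\m(p)V_p$.

If $p$ enumerates an $(A|B)$ semi-density matrix $W$, then nothing is rejected and $V_p\succeq W/2$. This proves (2), and taking $W=I/d_A$ shows that $\bmu_{A|B}$ is positive definite. Property (1) holds because each $\m(p)$ is the sum of an enumerable family of positive rationals.
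\end{proof}

When $B$ is empty we write $\bmu_A$. It agrees up to a constant factor with G\'acs's matrix $\sum\m(\ket\phi)\ket\phi\bra\phi$, summed over elementary pure states, since each dominates the other.

\subsection{Complexity}

The \emph{complexity operators} are $\bk_A=-\log\bmu_A$ and $\bk_{A|B}=-\log\bmu_{A|B}$. The \emph{algorithmic entropies} of a state $\rho$ are
\begin{align*}
\Hu(A)_\rho=\Hu(\rho_A)=\Tr\rho_A\bk_A\ge0,\qquad\qquad\Hu(A|B)_\rho=\Tr\rho_{AB}\bk_{A|B}.
\end{align*}
They are linear in $\rho$. We omit $\rho$ when it is clear from the context.

\begin{proposition}
\label{prp:basic}
The following hold, also when $B$ is empty.
\begin{enumerate}
\item If a fixed program enumerates a positive definite $(A|B)$ semi-density matrix $W$, then $\bk_{A|B}\lea-\log W$.
\item $\Hu(A|B)_\sigma$ is an upper semi-computable function of the elementary state $\sigma$.
\item $S(A|B)_\rho\le\Hu(A|B)_\rho$ for every state $\rho$.
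\item $\Hu(A|B)\eqa\K(x|y)$ in the basis state $\ket x\ket y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{prp:univ} and the monotonicity of $\log$, since the partial sums of $\bmu_{A|B}$ are eventually positive definite. For (3), let $W=\bmu_{A|B}$. By continuity we may assume that $\rho$ has full rank. The nonnegativity of relative entropy and the Golden--Thompson inequality give
\begin{align*}
S(\rho)+\Tr\rho(\log W+\log\rho_B)\le\log\Tr2^{\log W+\log\rho_B}\le\log\Tr W\rho_B\le0.
\end{align*}
For (4), the upper bound is (1) applied to $\sum_{x,y}\m(x|y)\ket{xy}\bra{xy}$. Conversely, $\bra{xy}W\ket{xy}$ is a lower semi-computable conditional semimeasure, so $\K(x|y)\lea-\log\bra{xy}W\ket{xy}\le\bra{xy}\bk_{A|B}\ket{xy}$ by Jensen's inequality.
\end{proof}

For example, let $\ket\Phi$ be the standard maximally entangled state of two $n$ qubit registers. Part (1) with $W=(2^n\ket\Phi\bra\Phi+2^{-n})/2$ and part (3) give $\Hu(A|B)\eqa-n$.

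G\'acs's other entropy, $\Hg(\rho)\eqa-\log\Tr\bmu\rho$, is the one used in [\citealt{Epstein15,Epstein18}]. It does not obey the laws proved below. If $x$ is a random string of length $n$, then the state $(\ket x\ket{0^n}+\ket{0^n}\ket x)/\sqrt2$ has $\Hg\eqa n$, while both of its marginals have $\Hg\eqa0$.

\section{Addition Theorem}

This section proves that the joint complexity operator splits into a marginal and a conditional part.\\

\noindent\textbf{Theorem.}\\ \textit{For every state of $AB$, $\;\Hu(AB)\lea\Hu(B)+\Hu(A|B)\lea\Hu(AB)+5\log(2+\Hu(B))$.}\\

\noindent\textit{Proof Sketch.} For strings, the first inequality is proved by multiplying $\m(y)$ and $\m(x|y)$, and the second by dividing $\m(x,y)$ by an estimate of $\m(y)$. Neither step carries over directly, because a product such as $V^{1/2}WV^{1/2}$ is not monotone in $V$, and so need not be enumerable. Lemma~\ref{lem:mix} replaces multiplication by a greedy enumeration whose length is controlled by von Neumann entropy. Lemma~\ref{lem:resolvent} replaces division. It dominates an integral of resolvents by an enumerable matrix that pays in advance for all later changes of the marginal. Lemma~\ref{lem:interp} turns this domination into an inequality between logarithms.\\

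In the first lemma, $X_1,\dots,X_r$ are groups of registers, which may overlap, and $c_1,\dots,c_r$ are fixed positive computable reals. The set $\mathcal X$ is a decidable set of finite objects. Each $x\in\mathcal X$ computably determines elementary states $\sigma_j(x)$ of $X_j$, and $f$ is an upper semi-computable real function on $\mathcal X$. All of this is uniform in $\n$.

\begin{lemma}
\label{lem:mix}
Suppose that every finite list $x_1,\dots,x_M\in\mathcal X$, with repetitions allowed, satisfies
\begin{align}
\label{eq:hyp}
\sum_jc_j\,S\Big(\frac1M\sum_i\sigma_j(x_i)\Big)\le\frac1M\sum_if(x_i).
\end{align}
Then $\sum_jc_j\Hu(\sigma_j(x))\lea f(x)$ for all $x\in\mathcal X$.
\end{lemma}
\begin{proof}
Let $c=\sum_jc_j$ and let $M$ be the largest dimension of the $X_j$. Start with the matrices $V_j^0=I/M$ on $X_j$. At stage $i\ge1$, search for an $x\in\mathcal X$ with
\begin{align}
\label{eq:violate}
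-\sum_jc_j\Tr\sigma_j(x)\log V_j^{i-1}>f(x)+3c.
\end{align}
The condition is semi-decidable, so the search succeeds if such an $x$ exists. In that case call it $x_i$ and put $V_j^i=V_j^{i-1}+\sigma_j(x_i)/M$.

We claim that fewer than $M$ stages succeed. The function $F(V)=-\Tr V\log V$ is concave, and its derivative at $V$ in the direction $D$ is $-\Tr D\log V-(\log e)\Tr D$. Also $V_j^i\preceq2V_j^{i-1}$, because $\sigma_j(x_i)/M\preceq V_j^0$. Therefore
\begin{align*}
M\big(F(V_j^i)-F(V_j^{i-1})\big)&\ge-\Tr\sigma_j(x_i)\log V_j^i-\log e\\
&\ge-\Tr\sigma_j(x_i)\log V_j^{i-1}-3.
\end{align*}
If $M$ stages succeed, then summing and using Equation~(\ref{eq:violate}) gives
\begin{align}
\label{eq:gain}
\sum_jc_j\big(F(V_j^M)-F(V_j^0)\big)>\frac1M\sum_if(x_i).
\end{align}
Now $V_j^M=V_j^0+\bar\sigma_j$, where $\bar\sigma_j=\frac1M\sum_i\sigma_j(x_i)$ commutes with $V_j^0$. The function $-u\log u$ is subadditive on $u\ge0$, so $F(V_j^M)-F(V_j^0)\le S(\bar\sigma_j)$. Thus Equation~(\ref{eq:gain}) contradicts Equation~(\ref{eq:hyp}), which proves the claim.

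So some stage searches forever. Let $V_j$ be the matrices held at that stage. No $x$ satisfies Equation~(\ref{eq:violate}) for them. Each $V_j/2$ is a positive definite semi-density matrix enumerated by a fixed program, and Proposition~\ref{prp:basic}(1) completes the proof.
\end{proof}

For $s>0$, let
\begin{align*}
\ell(s)=5+\max\{0,\log(1/s)\},\qquad\qquad w(s)=(1+s)^{3/4}\,\ell(s)^{-4}.
\end{align*}

\begin{lemma}
\label{lem:resolvent}
Let $Z=\bmu_{AB}$ and $Y=\Tr_AZ$. Then
\begin{align*}
\int_0^\infty w(s)\,(Y+s)^{-1}Z\,(Y+s)^{-1}\,ds\;\lem\;\bmu_{A|B}.
\end{align*}
\end{lemma}
\begin{proof}
Write $Z=\sum_iD_i$ as in Proposition~\ref{prp:univ}(1). Let $t_i=\Tr(D_1+\dots+D_i)$, with $t_0=0$, and let $\Omega=\Tr Z\le1$. We use the trace as a clock. For $t\in[t_{i-1},t_i]$, put
\begin{align*}
Z_t=D_1+\dots+D_{i-1}+(t-t_{i-1})D_i/\Tr D_i,
\end{align*}
and put $Z_\Omega=Z$. The path $Z_t$ is increasing and Lipschitz on $[0,\Omega]$, with $\Tr Z_t=t$. A dot denotes the derivative in $t$, which exists away from the points $t_i$. Let $Y_t=\Tr_AZ_t$. Then $0\preceq Y_b-Y_a\preceq b-a$ for $a\le b$.

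Fix $s>0$, write $\ell=\ell(s)$, and let $R_t=(Y_t+s)^{-1}$. This path is decreasing and Lipschitz. Since $Y\preceq I$,
\begin{align}
\label{eq:total}
\dot R_t=-R_t\dot Y_tR_t,\qquad\qquad R_0-R_\Omega\preceq\frac1s-\frac1{1+s}=\frac1{s(1+s)}.
\end{align}
Let $\J$ be the set of dyadic intervals $J=[a,b]=[k2^{-j},(k+1)2^{-j}]$ with $j\ge1$, $k\ge0$, and $b<\Omega$. For such an interval define
\begin{align*}
\Delta_J=R_a-R_b\succeq0,\qquad\qquad\lambda_J=\lambda_j=\min\{1,2^{-j}/s\}^{1/2}.
\end{align*}
At most $\ell-5$ indices $j$ have $2^{-j}\ge s$, and the remaining $\lambda_j$ form a geometric series with sum less than 4. Hence
\begin{align}
\label{eq:weights}
1+\sum_{j\ge1}\lambda_j\le\ell.
\end{align}
The central object of the proof is the nonnegative matrix
\begin{align*}
G_s=\int_0^\Omega R_t\dot Z_tR_t\,dt+\sum_{J=[a,b]\in\J}\lambda_J^{-1}\Delta_JZ_a\Delta_J.
\end{align*}
The integral divides each increment of $Z$ by the marginal known at the time it appears. The sum pays for the later changes of the marginal.\\

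\noindent We first bound $\Tr_AG_s$. The matrices $R_t$ act on $B$ only, so by Equation~(\ref{eq:total}) the partial trace of the integral is $R_0-R_\Omega$. Now let $J=[a,b]\in\J$ and $u=(b-a)/s$. We have $Y_b+s\preceq(1+u)(Y_a+s)$, so $R_b\succeq R_a/(1+u)$, and
\begin{align*}
0\preceq\Delta_J\preceq\frac u{1+u}R_a\preceq\lambda_J^2R_a.
\end{align*}
Thus $N=R_a^{-1/2}\Delta_JR_a^{-1/2}$ satisfies $0\preceq N\preceq\lambda_J^2$, and so $N^2\preceq\lambda_J^2N$. Since $Y_a\preceq R_a^{-1}$, this gives
\begin{align*}
\Tr_A(\Delta_JZ_a\Delta_J)=\Delta_JY_a\Delta_J\preceq\Delta_JR_a^{-1}\Delta_J\preceq\lambda_J^2\Delta_J.
\end{align*}
Over the intervals of any one length, the sum of the $\Delta_J$ telescopes and is $\preceq R_0-R_\Omega$. By Equations~(\ref{eq:total}) and~(\ref{eq:weights}),
\begin{align}
\label{eq:ptrace}
\Tr_AG_s\preceq\Big(1+\sum_j\lambda_j\Big)(R_0-R_\Omega)\preceq\frac{\ell}{s(1+s)}.
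\end{align}

\noindent We next show that $G_s$ dominates $R_\Omega ZR_\Omega$. For $0\le t<\Omega$, let $\J_t\subseteq\J$ consist of the maximal closed dyadic intervals contained in the open interval $(t,\Omega)$. They cover $(t,\Omega)$ and have disjoint interiors. At most two have any given length, since among three the middle one would not be maximal. Integrating $\dot R$ over $(t,\Omega)$ gives
\begin{align*}
R_\Omega=R_t-\sum_{J\in\J_t}\Delta_J.
\end{align*}
Apply Equation~(\ref{eq:cs}) with weight 1 on the first term and weights $\lambda_J$ on the others. By Equation~(\ref{eq:weights}) the weights sum to at most $2\ell$, so for almost all $t$,
\begin{align*}
R_\Omega\dot Z_tR_\Omega\preceq2\ell\Big(R_t\dot Z_tR_t+\sum_{J\in\J_t}\lambda_J^{-1}\Delta_J\dot Z_t\Delta_J\Big).
\end{align*}
An interval $[a,b]$ belongs to $\J_t$ only when $t<a$, and $\int_0^a\dot Z_t\,dt=Z_a$. Integration over $t\in[0,\Omega]$ therefore yields
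\begin{align}
\label{eq:dominate}
(Y+s)^{-1}Z\,(Y+s)^{-1}\preceq2\ell\,G_s.
\end{align}

\noindent Finally, let $G=\int_0^\infty w(s)\ell(s)G_s\,ds$. By Equation~(\ref{eq:ptrace}),
\begin{align*}
\Tr_AG\preceq\int_0^\infty\frac{ds}{s(1+s)^{1/4}\ell(s)^2},
\end{align*}
which is a finite absolute constant. A fixed program enumerates $G$. Indeed, $\J$ is enumerable, because the rationals $t_i$ increase to $\Omega$, and $Z_a$ and $Z_b$ can be computed for $[a,b]\in\J$. Cut the $s$ axis at the powers of 2 and the $t$ axis at the points $t_i$. Then $G$ becomes the sum of an enumerable family of integrals, each of a computable nonnegative matrix function over a compact rational interval or rectangle. Each such integral is a computable nonnegative matrix. By Proposition~\ref{prp:univ}, $G\lem\bmu_{A|B}$. By Equation~(\ref{eq:dominate}), the integral in the lemma is $\preceq2G$.
\end{proof}

\begin{lemma}
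\label{lem:interp}
Let $W$, $Q$, $Z$ be positive definite matrices and $M>0$. Suppose that for all real $\theta$,
\begin{align*}
Q^{-(1+\ii\theta)/2}\,Z\,Q^{-(1-\ii\theta)/2}\preceq Me^{\pi|\theta|}\,W.
\end{align*}
Then $\log Z-\log Q-\log W\preceq\log M+6$.
\end{lemma}
\begin{proof}
For a unit vector $\ket v$, let $h(z)=e^{z^2}\bra vW^{-z/2}Q^{-z/2}Z^{z/2}\ket v$. This function is entire, and bounded on the strip $0\le\mathrm{Re}\,z\le1$. Imaginary powers of positive definite matrices are unitary. Hence $|h(\ii\theta)|\le1$, and
\begin{align*}
|h(1+\ii\theta)|\le e^{1-\theta^2}\big\|W^{-1/2}Q^{-(1+\ii\theta)/2}Z^{1/2}\big\|\le e^{1-\theta^2+\pi|\theta|/2}M^{1/2}\le e^2M^{1/2}.
\end{align*}
By Hadamard's three lines theorem, $\mathrm{Re}\,h(x)\le(e^2M^{1/2})^x$ for $x\in[0,1]$. Equality holds at $x=0$. Comparing the derivatives there gives $\frac12\bra v(\ln Z-\ln Q-\ln W)\ket v\le2+\frac12\ln M$. The lemma follows because $4\log e<6$.
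\end{proof}

\begin{theorem}
\label{thr:add}
For all $\epsilon\in(0,1/2]$, with constants independent of $\epsilon$,
\begin{align}
\label{eq:add1}
\bk_{AB}&\lea\bk_B+\bk_{A|B},\\
\label{eq:add2}
(1-\epsilon)\bk_B+\bk_{A|B}&\lea\bk_{AB}+5\log(1/\epsilon).
\end{align}
Consequently, for every state of $AB$,
\begin{align*}
\Hu(AB)\;\lea\;\Hu(B)+\Hu(A|B)\;\lea\;\Hu(AB)+5\log(2+\Hu(B)).
\end{align*}
\end{theorem}
\begin{proof}
Let $\mathcal X$ be the set of elementary states $\sigma$ of $AB$, and let $f(\sigma)=\Hu(B)_\sigma+\Hu(A|B)_\sigma$. This function is linear. By Proposition~\ref{prp:basic} it is upper semi-computable and $f(\sigma)\ge S(\sigma)$. So Equation~(\ref{eq:hyp}) holds with $r=1$, $c_1=1$, and $\sigma_1(\sigma)=\sigma$. Lemma~\ref{lem:mix} gives $\Hu(AB)_\sigma\lea f(\sigma)$. Since elementary states are dense, Equation~(\ref{eq:add1}) follows.

For Equation~(\ref{eq:add2}), let $Z$ and $Y$ be as in Lemma~\ref{lem:resolvent}. Both are positive definite. For real $\theta$, put $\alpha=(1-\epsilon)(1+\ii\theta)/2$. Since $0<\mathrm{Re}\,\alpha<1$, Euler's integral gives
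\begin{align*}
Y^{-\alpha}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^{-\alpha}(Y+s)^{-1}\,ds.
\end{align*}
We apply the integral form of Equation~(\ref{eq:cs}) with the weights $s^{\epsilon-1}/w(s)$, and get
\begin{align}
\label{eq:power}
Y^{-\alpha}ZY^{-\bar\alpha}\preceq|\sin\pi\alpha|^2\left(\int_0^\infty\frac{s^{\epsilon-1}}{w(s)}\,ds\right)\int_0^\infty w(s)(Y+s)^{-1}Z(Y+s)^{-1}\,ds.
\end{align}
Here $|\sin\pi\alpha|^2\le e^{\pi|\theta|}$. Substituting $s=e^{-u}$ for $s\le1$, and using $\epsilon\le1/2$ for $s\ge1$,
\begin{align*}
\int_0^\infty\frac{s^{\epsilon-1}}{w(s)}\,ds\le\int_0^\infty e^{-\epsilon u}(5+u\log e)^4\,du+5^4\int_1^\infty s^{-5/4}\,ds=O(\epsilon^{-5}).
\end{align*}
So Equation~(\ref{eq:power}) and Lemma~\ref{lem:resolvent} give $Y^{-\alpha}ZY^{-\bar\alpha}\lem\epsilon^{-5}e^{\pi|\theta|}\bmu_{A|B}$. By Lemma~\ref{lem:interp}, with $Q=Y^{1-\epsilon}$ and $W=\bmu_{A|B}$,
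\begin{align*}
-\bk_{AB}-(1-\epsilon)\log Y+\bk_{A|B}\lea5\log(1/\epsilon).
\end{align*}
The semi-density matrix $Y$ is enumerated by a fixed program, so $\bk_B\lea-\log Y$. This proves Equation~(\ref{eq:add2}). The last statement follows by taking expectations in the given state, with $\epsilon=1/(2+\Hu(B))$.
\end{proof}

If $B$ has $n$ qubits, then $\bk_B\lea n$, and the theorem gives $\|\bk_{AB}-\bk_B-\bk_{A|B}\|\lea5\log(2+n)$, however large $A$ is. Applying the theorem in both orders gives symmetry of information. We define
\begin{align*}
\I(A:B)=\Hu(A)+\Hu(B)-\Hu(AB).
\end{align*}

\begin{corollary}
For every state of $AB$, both $\Hu(A)-\Hu(A|B)$ and $\Hu(B)-\Hu(B|A)$ are equal to $\I(A:B)$, up to $O(\log(2+\Hu(A)+\Hu(B)))$.
\end{corollary}

The next corollary characterizes $\Hu(A|B)$ without reference to Choi matrices. By Proposition~\ref{prp:basic}, $\Hu(A|B)$ itself satisfies the hypotheses on $g$.

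\begin{corollary}
Let $g$ be a convex function on the elementary states of $AB$, upper semi-computable uniformly in $\n$, with $g(\sigma)\ge S(A|B)_\sigma$. Then $\Hu(A|B)_\sigma\lea g(\sigma)+5\log(2+\Hu(B)_\sigma)$, with a constant depending on $g$.
\end{corollary}
\begin{proof}
The function $f(\sigma)=\Hu(B)_\sigma+g(\sigma)$ is convex and is at least $S(\sigma)$, so it satisfies Equation~(\ref{eq:hyp}). Lemma~\ref{lem:mix} gives $\Hu(AB)_\sigma\lea\Hu(B)_\sigma+g(\sigma)$. Now apply Theorem~\ref{thr:add}.
\end{proof}

\section{The Logarithmic Term}

For strings, the error in the addition theorem is the cost of learning $\K(y)$. The following theorem shows that quantum states have a second source of error, which is present even for computable states. It applies to every $(A|B)$ semi-density matrix, and so to $\bmu_{A|B}$ relativized to any advice string or oracle. Thus the best coefficient of the logarithm in Theorem~\ref{thr:add} lies between 1 and 5. We do not determine it.

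\begin{theorem}
\label{thr:sharp}
For each $r\ge1$ there is a pure state $\ket\psi$ of two $r+1$ qubit registers, computable from $r$, with $r/2\le\Hu(B)\lea r$, such that every positive definite $(A|B)$ semi-density matrix $W$ satisfies
\begin{align*}
\Hu(B)-\bra\psi\log W\ket\psi\;\gea\;\Hu(AB)+\log(2+\Hu(B)).
\end{align*}
\end{theorem}
\begin{proof}
Number the basis states of each register by $0,\dots,2^{r+1}-1$. For $1\le k\le r$, let $P_k$ project $B$ onto the span of the $\ket i$ with $2^k\le i<2^{k+1}$, and define
\begin{align*}
\ket{\Phi_k}=2^{-k/2}\sum_{2^k\le i<2^{k+1}}\ket i\ket i,\qquad\qquad\ket\psi=r^{-1/2}\sum_{k=1}^r\ket{\Phi_k}.
\end{align*}
Proposition~\ref{prp:basic}(1), applied to $(\ket\psi\bra\psi+1/d_{AB})/2$, gives $\Hu(AB)\eqa0$. By Proposition~\ref{prp:basic}(3), $\Hu(B)\ge(r+1)/2+\log r$, the von Neumann entropy of the marginal. Also $\Hu(B)\lea r$. It therefore suffices to prove $\bra\psi\log W\ket\psi\le r/2+15$.

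We have $\bra{\Phi_k}W\ket{\Phi_k}\le\Tr W(I_A\otimes P_k)\le2^k$. Let $1\le j\le r$ and $2^j\le s\le2^{j+1}$, and put $\ket v=\sum_{k\le j}\ket{\Phi_k}$. By the triangle inequality, $\bra vW\ket v\le(\sum_{k\le j}2^{k/2})^2\le12s$. By the Cauchy--Schwarz inequality,
\begin{align}
\label{eq:reslow}
\bra\psi(W+s)^{-1}\ket\psi\ge\frac{|\braket\psi v|^2}{\bra v(W+s)\ket v}\ge\frac{j^2/r}{(j+12)s}\ge\frac{j-12}{rs}.
\end{align}
Now use the formula
\begin{align*}
\bra\psi\ln W\ket\psi=\int_0^\infty\Big(\frac1{1+s}-\bra\psi(W+s)^{-1}\ket\psi\Big)ds.
\end{align*}
The range $s\le2$ contributes at most $\ln3$. The range $s\ge2^{r+1}$ contributes at most $\ln2$, because $\|W\|\le\Tr W\le2^{r+1}$. By Equation~(\ref{eq:reslow}), the remaining range contributes at most
\begin{align*}
\sum_{j=1}^r\Big(1-\frac{j-12}r\Big)\ln2=\Big(\frac r2+\frac{23}2\Big)\ln2.
\end{align*}
The total is less than $(r/2+15)\ln2$.
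\end{proof}

\section{Entropy Inequalities}

Let $A_1,\dots,A_m$ be registers. For a nonempty set $T\subseteq\{1,\dots,m\}$, let $A_T$ be the union of the $A_i$ with $i\in T$, and let $\rho_T$ be the marginal of $\rho$ on $A_T$. The operators $\bk_{A_T}$ need not commute, but they satisfy every linear law of von Neumann entropy.

\begin{theorem}
\label{thr:ineq}
For computable real coefficients $c_T$, the following are equivalent.
\begin{enumerate}
\item $\sum_Tc_TS(\rho_T)\ge0$ for all states of registers of all sizes.
\item $\sum_Tc_T\bk_{A_T}\gea0$ for registers of all sizes, with a constant depending only on the coefficients.
\item $\sum_Tc_T\Hu(A_T)\ge-o(n)$, uniformly over the pure states of registers of $n$ qubits each.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). We apply Lemma~\ref{lem:mix} to the set of elementary states $\sigma$ of all the registers. The states determined by $\sigma$ are the marginals $\sigma_T$ with $c_T<0$, with coefficients $|c_T|$, and $f(\sigma)=\sum_{c_T>0}c_T\Hu(\sigma_T)$. If $\bar\sigma$ is the average of a list $\sigma^1,\dots,\sigma^M$, then
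\begin{align*}
\sum_{c_T<0}|c_T|S(\bar\sigma_T)\le\sum_{c_T>0}c_TS(\bar\sigma_T)\le f(\bar\sigma)=\frac1M\sum_if(\sigma^i).
\end{align*}
The first inequality is (1), the second is Proposition~\ref{prp:basic}(3), and the equality is the linearity of $f$. The lemma gives $\sum_Tc_T\Hu(\sigma_T)\gea0$ for elementary $\sigma$, and (2) follows by density. Clearly (2) implies (3).

Assume (3). By linearity it also holds for mixed states. Let $\sigma$ be an elementary state of full rank, on registers of $k$ qubits each. Regard $\sigma^{\otimes N}$ as a state of $m$ registers of $kN$ qubits each. Its marginals are enumerated by programs that do not depend on $N$. So Proposition~\ref{prp:basic}(1) and (3) give $\Hu(\sigma_T^{\otimes N})=NS(\sigma_T)+O(1)$, with a constant depending on $\sigma$. Dividing (3) by $N$ and letting $N\to\infty$ proves (1) for $\sigma$. The general case follows by continuity, after padding the registers to equal size.
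\end{proof}

Von Neumann entropy satisfies strong subadditivity and weak monotonicity [\citealt{LiebRu73}], which are the next two inequalities with $S$ in place of $\Hu$. So we have the following.

\begin{corollary}
For every state of $ABC$,
\begin{align*}
\Hu(ABC)+\Hu(B)&\lea\Hu(AB)+\Hu(BC),\\
\Hu(A)+\Hu(C)&\lea\Hu(AB)+\Hu(BC).
\end{align*}
\end{corollary}

The second inequality is a monogamy law for individual states, $\I(B:A)+\I(B:C)\lea2\Hu(B)$. Theorems~\ref{thr:add} and~\ref{thr:ineq} together also transfer inequalities that contain conditional entropies, with logarithmic error.

\section{Conservation of Information}

A \emph{channel} is a completely positive, trace preserving map. It is \emph{elementary} if its Choi matrix is. For a channel $\E$ from $A$ to $C$ and a state $\rho$ of $AB$, we write $\E\rho$ for the resulting state of $CB$.

\begin{theorem}
\label{thr:cons}
For every state $\rho$ of $AB$ and every elementary channel $\E$ from $A$ to $C$,
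\begin{align*}
\I(C:B)_{\E\rho}\;\lea\;\I(A:B)_\rho+\K(\E).
\end{align*}
\end{theorem}
\begin{proof}
The term $\Hu(B)$ is the same on both sides. By density it suffices to show, for elementary states $\sigma$, that
\begin{align}
\label{eq:cons}
\Hu(C)_{\E\sigma}+\Hu(AB)_\sigma\lea\Hu(A)_\sigma+\Hu(CB)_{\E\sigma}+\K(\E).
\end{align}
We apply Lemma~\ref{lem:mix} to the set of elementary pairs $x=(\sigma,\E)$. The two states determined by $x$ are $(\E\sigma)_C$ and $\sigma$, each with coefficient 1, and $f(x)$ is the right hand side of Equation~(\ref{eq:cons}).

Take a finite list of pairs. Let $\E_1,\E_2,\dots$ be the distinct channels in it, let $p_e$ be the fraction of pairs that use $\E_e$, and let $\sigma_e$ be the average of the states in those pairs. With an extra classical system $L$ that holds the label $e$, put
\begin{align*}
\omega_{LAB}=\sum_ep_e\ket e\bra e\otimes\sigma_e,\qquad\qquad\tau_{CB}=\sum_ep_e\E_e\sigma_e.
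\end{align*}
The state $\tau$ is obtained from $\omega$ by a channel from $LA$ to $C$. Conditional von Neumann entropy does not decrease when a channel acts on the condition, which is a standard form of strong subadditivity. Since $L$ is classical, $S(\omega_{LAB})\ge S(\omega_{AB})$ and $S(\omega_{LA})\le S(\omega_A)+H(p)$, where $H(p)$ is the Shannon entropy. Hence
\begin{align*}
S(\tau_{CB})-S(\tau_C)\ge S(\omega_{LAB})-S(\omega_{LA})\ge S(\omega_{AB})-S(\omega_A)-H(p).
\end{align*}
By the Kraft inequality, $H(p)\le\sum_ep_e\K(\E_e)$. Together with Proposition~\ref{prp:basic}(3), this gives
\begin{align*}
S(\tau_C)+S(\omega_{AB})\le\Hu(A)_\omega+\Hu(CB)_\tau+\sum_ep_e\K(\E_e).
\end{align*}
By linearity, the right hand side is the average of $f$ over the list. This is Equation~(\ref{eq:hyp}), so Lemma~\ref{lem:mix} proves Equation~(\ref{eq:cons}).
\end{proof}

A measurement is a channel whose output is a mixture of basis states. Suppose that elementary measurements $\E$ of $A$ and $\mathcal F$ of $B$ have the outcomes $x$ and $y$ with probability $P(x,y)$. Two applications of Theorem~\ref{thr:cons}, with $\n$ listing all four registers, and Proposition~\ref{prp:basic}(4) give a Holevo bound for individual states,
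\begin{align*}
\sum_{x,y}P(x,y)\big(\K(x)+\K(y)-\K(x,y)\big)\;\lea\;\I(A:B)_\rho+\K(\E)+\K(\mathcal F).
\end{align*}

\end{document}
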